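\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The Sharp Form of Lin's Theorem in the Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be self-adjoint (or unitary) $n\times n$ matrices whose commutator has rank $r$. We show that a perturbation of rank $O(\sqrt{nr})$ makes them commute, and that this order of magnitude is optimal for all $n\geq 3$ and $2\leq r\leq n$. This determines the rate in the theorem of Elek and Grabowski for pairs, and it is the rank analog of the optimal form of Lin's theorem due to Kachkovskiy and Safarov. The lower bound holds over every field, already for permutation matrices. We also prove a polynomial rate for any number of self-adjoint or unitary matrices.
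\end{abstract}

\maketitle

\section{Introduction}

We begin with two matrices, where the answer is sharp. Tuples are treated afterwards.

\subsection{Main Theorem: Two Matrices.}

Halmos \cite{Halmos} asked whether two almost commuting self-adjoint contractions are close to two commuting ones, uniformly in the size of the matrices. For the operator norm, Lin \cite{Lin} proved that they are. The best rate was found later by Kachkovskiy and Safarov \cite{KS}: a commutator of norm $\delta$ can be removed by a perturbation of norm $O(\delta^{1/2})$. For permutations in the Hamming metric, the qualitative theorem is due to Arzhantseva and P\u{a}unescu \cite{AP}. Becker and Mosheiff \cite{BM} proved that the rate there is polynomial but not linear.

This paper concerns the rank metric. For $n\times n$ matrices $X,Y$ over a field, let
\[\Delta(X,Y):=\min\{\rk(X-X')+\rk(Y-Y')\;:\;X'Y'=Y'X'\}.\]
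Elek and Grabowski \cite{EG} proved the analog of Lin's theorem. For self-adjoint or unitary pairs, $\Delta(X,Y)/n$ tends to zero with $\rk[X,Y]/n$, uniformly in $n$. In their theorem, as in this paper, $X'$ and $Y'$ are not required to be self-adjoint or unitary. This leaves the quantitative problem: \textbf{how large can $\Delta(X,Y)$ be, in terms of $n$ and $\rk[X,Y]$?} We know of no earlier determination of the exponent, and of no earlier example ruling out a bound linear in $\rk[X,Y]$. We solve the problem up to an absolute constant.

\begin{mthm} (The Sharp Rate for Pairs)
\begin{enumerate}
\item Let $X,Y\in M_n(\C)$ be both self-adjoint or both unitary, and let $r=\rk[X,Y]$. There are commuting diagonalizable matrices $X',Y'$, invertible in the unitary case, such that
\[\rk(X-X')+\rk(Y-Y')\leq 160\sqrt{nr}.\]
\item Let $n\geq 3$ and $2\leq r\leq n$. There is a pair of self-adjoint $n\times n$ matrices, and over every field there is a pair of $n\times n$ permutation matrices, such that
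\[\rk[X,Y]\leq r\quad\text{and}\quad \Delta(X,Y)\geq \tfrac{1}{200}\sqrt{nr}.\]
\end{enumerate}
\end{mthm}

In normalized terms, the worst distance for a commutator of relative rank $\delta$ has order $\delta^{1/2}$.

Both halves of the proof use the geometry of the plane. For the lower bound, we encode the pair in a Beilinson monad whose cohomology has generic rank $r$. A nearby commuting pair forces this monad or its dual to have a nontrivial section of low degree, and we exhibit pairs with no such section. For the upper bound, we split $\C^n$ into two pieces. On the first, $X$ and $Y$ nearly act as shifts on $O(r)$ families of monomials of degree $O(\sqrt{n/r})$. The second lies on a reduced plane curve, and the points of this curve supply a basis of approximate joint eigenvectors.

\subsection{Main Theorem: Many Matrices.}

The theorem of \cite{EG} holds for any number of matrices. We show that it always holds with a polynomial rate.

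\begin{mthm} (A Polynomial Rate for Tuples)
Let $d\geq 2$ and $\theta=1/(d^3+d^2+d+1)$. Let $X_1,\dots,X_d\in M_n(\C)$ be all self-adjoint or all unitary, and let $r=\sum_{i<j}\rk[X_i,X_j]$. There are commuting diagonalizable matrices $X_i'$, invertible in the unitary case, such that
\[\sum_i\rk(X_i-X_i')\leq c_d\,n^{1-\theta}r^{\theta},\]
where $c_d$ depends only on $d$.
\end{mthm}

We do not claim that this exponent is optimal. Subsection \ref{sub:scope} records what remains undecided.

\subsection{Outline of the Paper.}

Section 2 introduces a filtration and collects some standard facts. Section 3 proves the lower bound, and Section 4 proves the upper bound for pairs. Section 5 treats tuples. Section 6 gives a further example and an application, and describes the limits of the method.

\subsection{Acknowledgements.}

Several ideas come from earlier work. The use of self-adjointness to remove nilpotents is from \cite{EG}. So is the plan of Section 5, which is to tile by truncated polynomial modules with the help of the effective Nullstellensatz. We replace their Ornstein--Weiss packing by a maximal rank argument, which goes back to Flanders \cite{Flanders} and Amitsur \cite{Amitsur}. The complex of Section 3 is the usual monad of ADHM data, which comes from Beilinson's resolution of the diagonal \cite{Beilinson}; see \cite{Donaldson} and \cite[Chapter 2]{Nakajima}. The curve in Section 4 plays a role similar to Liv\v{s}ic's discriminant curve \cite{LKMV}.

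\section{Preliminaries.}

\subsection{The Commutator Filtration.}

Let $X_1,\dots,X_d$ act on an $n$-dimensional vector space $V$ over a field $\mathbf{k}$. Let $S=\mathbf{k}[x_1,\dots,x_d]$, and let $S_m$ be the space of polynomials of degree at most $m$. A \textbf{lift of degree $\leq m$} of $h\in S_m$ is an operator obtained by substituting the $X_i$ into a non-commutative polynomial of degree at most $m$ whose image in $S$ is $h$. We write $h(X)$ for the lift which uses the ordered monomials $X_1^{a_1}\cdots X_d^{a_d}$. When $d=2$, we write $X,Y$ and $x,y$, and we put $C=[X,Y]$.

Let $W\subset V$ be a subspace containing the images of all the $[X_i,X_j]$. Let $F_k$ be the span of all words of length at most $k$ in the $X_i$ applied to $W$, with $F_k=0$ for $k<0$.

\begin{lemma}\label{lemma:filt}
Two lifts of degree $\leq m$ of the same polynomial differ by an operator with image in $F_{m-2}$. The space $\gr F=\bigoplus_k F_k/F_{k-1}$ is a graded $S$-module generated by $W$.
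\end{lemma}
\begin{proof}
Exchanging two adjacent letters in a word of length at most $m$ changes it by $w[X_i,X_j]w'$, where $w$ has length at most $m-2$. This operator has image in $wW$. Both statements follow.
\end{proof}

\subsection{Self-Adjoint and Unitary Matrices.}

Suppose that $\mathbf{k}=\C$ and the $X_i$ are self-adjoint. Put $D_k=F_k^\perp$, so that $X_iD_k\subset D_{k-1}$. The adjoint of a lift of $h$ is a lift of $\bar h$, the polynomial with conjugate coefficients. By Lemma \ref{lemma:filt}, all lifts of degree $\leq k$ of $h\in S_k$ therefore take the same value on a vector $v\in D_k$. We call this value $h\cdot v$.

\begin{lemma}\label{lemma:reduced}
Let $v\in D_k$ and $2\deg(p^2q)\leq k$. If $p^2q\cdot v=0$, then $pq\cdot v=0$.
\end{lemma}
\begin{proof}
Put $P=p(X)$ and $u=q\cdot v$, so that $P^2u=0$. The polynomial $\bar p^2p^2q$ has degree at most $k$, and so $(P^*P)^2u=(P^*)^2P^2u=0$. Since $P^*P$ is self-adjoint, $P^*Pu=0$. Hence $Pu=0$.
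\end{proof}

Unitary matrices are handled by the Cayley transform. Let $U$ be unitary, and let $\zeta$ be a point of the unit circle outside its spectrum. Then
\[X=i(\zeta+U)(\zeta-U)^{-1}\]
is self-adjoint, and $U=\zeta(X-i)(X+i)^{-1}$. These substitutions preserve the ranks of commutators and of differences, because
\[[A^{-1},B]=-A^{-1}[A,B]A^{-1},\qquad A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}.\]

\begin{lemma}\label{lemma:cayley}
Let $X_j$ be Cayley transforms of unitaries $U_j$, and let $X_j'$ be commuting diagonalizable matrices. Then there are commuting, diagonalizable, invertible matrices $U_j'$ with $\rk(U_j-U_j')\leq 3\rk(X_j-X_j')$.
\end{lemma}
\begin{proof}
Since $\pm i$ are not eigenvalues of $X_j$, the operator $X_j-X_j'$ is injective on each of the $\pm i$-eigenspaces of $X_j'$. Replace these two eigenvalues of $X_j'$ by $0$. This at most triples $\rk(X_j-X_j')$, and the matrices remain simultaneously diagonalizable. Now invert the Cayley transforms.
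\end{proof}

\subsection{Linear and Commutative Algebra.}

\begin{lemma}\label{lemma:generic}
Let $\mathcal{L}$ be a linear space of maps between two finite-dimensional complex vector spaces, and let $\phi\in\mathcal{L}$ have maximal rank. Then $\psi(\ker\phi)\subset\im\phi$ for all $\psi\in\mathcal{L}$.
\end{lemma}
\begin{proof}
Let $\phi p_1,\dots,\phi p_s$ be a basis of $\im\phi$. Suppose that $\phi p=0$ and $\psi p\notin\im\phi$. For small $\epsilon\neq0$, the vectors $(\phi+\epsilon\psi)p_i$ and $\psi p=\epsilon^{-1}(\phi+\epsilon\psi)p$ are independent. This contradicts maximality.
\end{proof}

The following results are needed only in Section 5. The degree of a Zariski closed set $Z\subset\C^d$ means the sum of the degrees of its irreducible components.
\begin{itemize}
\item (Heintz \cite{Heintz}) The set $Z$ is the common zero set of polynomials of degree at most $\deg Z$. For $t\geq 1$ and $g\in S_t$, we have $\deg(Z\cap\{g=0\})\leq t\deg Z$.
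\item (Koll\'ar \cite{Kollar}) Let $f_1,\dots,f_s\in S_e$ with $e\geq3$, and let $h$ vanish on their common zeros. Then $h^N=\sum g_if_i$ for some $N\leq e^d$ and some $g_i$ with $\deg(g_if_i)\leq(1+\deg h)e^d$.\footnote{Koll\'ar excludes quadrics. A quadric $f$ may be replaced by the two cubics $x_1f$ and $(x_1+1)f$.}
\end{itemize}

\section{Monads and the Lower Bound.}

In this section $d=2$, the field $\mathbf{k}$ is arbitrary, $W=\im C$, and $r=\dim W$.

\subsection{Free Pairs.}

Let $G_m=\sum_{0\leq a,b\leq m}X^aY^bW$. Exchanging adjacent letters and inducting on length shows that $G_m$ contains $wW$ for every word $w$ with at most $m$ copies of each letter. In particular, $G_m$ is unchanged when $X$ and $Y$ are interchanged.

Call $(X,Y)$ \textbf{$m$-free} if $\dim G_m=r(m+1)^2$, and the same holds for the transposed pair $(X^t,Y^t)$. Direct sums of $m$-free pairs are $m$-free. A commuting pair is $m$-free, with $r=0$.

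\begin{lemma}\label{lemma:moebius}
A fractional linear substitution in $X$ or in $Y$ preserves $m$-freeness whenever it is defined.
\end{lemma}
\begin{proof}
Affine substitutions do not change $G_m$. By symmetry, it is enough to replace an invertible $X$ by $X^{-1}$. The image of the new commutator is $X^{-1}W$. For $w\in W$,
\[XY^bX^{-1}w-Y^bw=[X,Y^b]X^{-1}w\in\sum_{b'<b}Y^{b'}W.\]
Hence $\sum_{b\leq m}Y^bX^{-1}W=X^{-1}\sum_{b\leq m}Y^bW$, and the new space $G_m$ is $X^{-m-1}$ times the old one. The same argument applies to the transposes.
\end{proof}

\subsection{The Monad of a Pair.}

Let $K=\mathbf{k}(x,y)$, and use a subscript $K$ for extension of scalars. Put $M=V\oplus V\oplus W$. The \textbf{monad} of $(X,Y)$ is the complex
\[V_K\xrightarrow{\ \alpha\ }M_K\xrightarrow{\ \beta\ }V_K,\]
\[\alpha(u)=((X-x)u,\,(Y-y)u,\,Cu),\qquad \beta(p,q,w)=(X-x)q-(Y-y)p-w.\]
Since $X-x$ is invertible over $K$, the map $\alpha$ is injective and $\beta$ is surjective. So $E=\ker\beta/\im\alpha$ has dimension $r$ over $K$.

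The dual complex is the monad of $(X^t,Y^t)$. Indeed, let $j:V\to W$ be the surjection induced by $C$, and note that $[X^t,Y^t]=-C^t$. The identification of middle terms is then the $\mathbf{k}$-linear isomorphism $(\phi,\psi,\omega)\mapsto(\psi,-\phi,j^t\omega)$.

\begin{lemma}\label{lemma:sections}
If $(X,Y)$ is $m$-free, then every cocycle in $M\otimes S_m$ is a coboundary.
\end{lemma}
\begin{proof}
Let $(p,q,w)$ be such a cocycle. Division by $X-x$ gives $p=(X-x)u+p_0$, where $u\in V\otimes S_{m-1}$ and $p_0$ does not involve $x$. After subtracting $\alpha(u)$, we may assume that $p$ does not involve $x$.

Write $w=\sum_{a+b\leq m}x^ay^bw_{ab}$, and consider the linear map $V\otimes S\to V$ which sends $x^ay^bv$ to $Y^bX^av$. It kills $(X-x)q$. It also kills $(Y-y)p$, since $p$ involves only $y$. The cocycle equation therefore gives $\sum Y^bX^aw_{ab}=0$, and $m$-freeness gives $w=0$.

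Now $(X-x)q=(Y-y)p$ does not involve $x$. This forces $q=0$, and then $p=0$.
\end{proof}

For a $\mathbf{k}$-subspace $A\subset M$, let $E(A)\subset E$ be the image of $A_K\cap\ker\beta$.

\begin{lemma}\label{lemma:small}
If $(X,Y)$ is $m$-free, then $(m+3)\dim_KE(A)\leq 2\dim_{\mathbf{k}}A$.
\end{lemma}
\begin{proof}
Put $s_l=\dim S_l=\binom{l+2}{2}$. In an $s$-dimensional subspace of $K^N$, the polynomial vectors of degree at most $l$ form a $\mathbf{k}$-space of dimension at most $s\cdot s_l$. This is because the subspace projects injectively to some $s$ of the coordinates.

Let $a=\dim A$, $\kappa=\dim(A_K\cap\ker\beta)$ and $e=\dim E(A)$. Consider the map $\beta:A\otimes S_m\to V\otimes S_{m+1}$. By Lemma \ref{lemma:sections}, its kernel lies in $A_K\cap\im\alpha$, which has dimension $\kappa-e$. Its image lies in $\beta(A_K)$, which has dimension $a-\kappa$. Therefore
\[a\,s_m\leq(\kappa-e)s_m+(a-\kappa)s_{m+1}.\]
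Since $s_{m+1}-s_m=m+2$, this says that $e(m+1)\leq2(a-\kappa)$. Finally, $\kappa\geq e$.
\end{proof}

A nearby commuting pair provides small subspaces which, between them, account for all of $E$.

\begin{thm}\label{thm:lower}
If $(X,Y)$ is $m$-free and $\rk[X,Y]=r$, then $\Delta(X,Y)\geq r(m-1)/4$.
\end{thm}
\begin{proof}
Let $X'=X-P$ and $Y'=Y-Q$ commute, and put $\rho=\rk P+\rk Q$. Define two subspaces of $M$ by
\[A=\{(Pu,Qu,w):u\in V,\ w\in W\},\qquad H=\{(p,q,w):Pq-Qp=w\}.\]
Both $A$ and the annihilator $H^\circ\subset M^*$ have dimension at most $\rho+r$.

We claim that $E(H)\subset E(A)$. A cocycle $z=(p,q,w)\in H_K$ satisfies $(X'-x)q=(Y'-y)p$. Put $u=(X'-x)^{-1}p$. Since $X'$ and $Y'$ commute, $q=(Y'-y)u$. Then
\[z-\alpha(u)=(-Pu,\,-Qu,\,w-Cu)\in A_K,\]
which proves the claim.

Next, suppose a class in $E^*=(\im\alpha)^\circ/(\ker\beta)^\circ$ vanishes on $E(H)$. Its representatives lie in $(H_K\cap\ker\beta)^\circ=H_K^\circ+(\ker\beta)^\circ$, so it has a representative in $H_K^\circ$. Thus it belongs to $E^*(H^\circ)$, formed in the dual monad. It follows that
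\[\dim E(A)+\dim E^*(H^\circ)\geq r.\]
Applying Lemma \ref{lemma:small} to both monads gives $r(m+3)\leq4(\rho+r)$.
\end{proof}

\subsection{Two Tori Glued Along a Slit.}

Our free pairs come from the familiar slit construction of a square-tiled surface of genus two.

\begin{lemma}\label{lemma:slit}
For every $m\geq1$ and over every field, there is an $m$-free pair of permutation matrices of size $4(m+1)^2$ whose commutator has rank $2$.
\end{lemma}
\begin{proof}
Take a basis $e_{s,t,\epsilon}$ indexed by $\mathbb{Z}/(2m+2)\times\mathbb{Z}/(m+1)\times\mathbb{Z}/2$. Let $\chi(s,t)=1$ if $t=-1$ and $s\in\{0,\dots,m\}$, and let $\chi(s,t)=0$ otherwise. Define
\[Xe_{s,t,\epsilon}=e_{s+1,t,\epsilon},\qquad Ye_{s,t,\epsilon}=e_{s,t+1,\epsilon+\chi(s,t)},\]
and put $f_{s,t}=e_{s,t,0}-e_{s,t,1}$.

We have $Ce_{s,t,\epsilon}=0$ unless $(s,t)$ is $(-1,-1)$ or $(m,-1)$. In those two cases, $Ce_{s,t,0}=-Ce_{s,t,1}=\pm f_{s+1,t+1}$. So $\im C$ has basis $f_{0,0},f_{m+1,0}$, and $\im C^t$ has basis $f_{-1,-1},f_{m,-1}$.

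Now $X^aY^bf_{s,t}=\pm f_{s+a,t+b}$ for all integers $a,b$. For $0\leq a,b\leq m$, the positions $(a,b)$ and $(m+1+a,b)$ are all distinct, so $\dim G_m=2(m+1)^2$. The transposes are $X^{-1}$ and $Y^{-1}$, and the same count applies to them.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem for pairs]
If $n<64$, then $\sqrt{nr}/200<1$. The matrices of the transpositions $(12)$ and $(23)$ then serve for both statements.

Let $n\geq64$, and put
\[s=\min(\lfloor r/2\rfloor,\lfloor n/64\rfloor)\geq r/128,\qquad m+1=\lfloor\sqrt{n/4s}\rfloor.\]
Take the direct sum of $s$ copies of the pair in Lemma \ref{lemma:slit}, and add identity blocks to reach size $n$. The result is $m$-free, with commutator of rank $2s\leq r$. Since $\sqrt{n/4s}\geq4$, we have $m-1\geq\sqrt{n/4s}-3\geq\frac14\sqrt{n/4s}$. Theorem \ref{thm:lower} gives
\[\Delta(X,Y)\geq\frac{s(m-1)}{2}\geq\frac{\sqrt{ns}}{16}\geq\frac{\sqrt{nr}}{200}.\]
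Over $\C$, the Cayley transforms of $X$ and $Y$ are self-adjoint and have a commutator of the same rank. They are $m$-free by Lemma \ref{lemma:moebius}, so they satisfy the same estimate.
\end{proof}

\section{Plane Curves and the Upper Bound.}

In this section $X$ and $Y$ are self-adjoint and $r=\rk C\geq1$. Put $m=\lceil\sqrt{2n/r}\,\rceil-1$. Then
\[1\leq m<\sqrt{2n/r}\quad\text{and}\quad r\dim S_m>n.\]

\subsection{The Curve.}

We first enlarge $\im C$ so that the quotient $V/F_m$ satisfies a polynomial equation.

\begin{lemma}\label{lemma:relation}
There are a subspace $W\supset\im C$ of dimension at most $2r$ and a nonzero $f\in S_m$ such that $f(X,Y)V\subset F_m$.
\end{lemma}
\begin{proof}
For $\mathbf{v}=(v_1,\dots,v_r)\in V^r$, define
\[\phi_{\mathbf{v}}:S_m^{\oplus r}\to V,\qquad (h_1,\dots,h_r)\mapsto\sum_i h_i(X,Y)v_i.\]
Choose $\mathbf{v}$ so that $\phi_{\mathbf{v}}$ has maximal rank, and let $W$ be spanned by $\im C$ and the $v_i$. Then $\im\phi_{\mathbf{v}}\subset F_m$. Since $r\dim S_m>n$, the kernel of $\phi_{\mathbf{v}}$ contains a tuple with a nonzero entry $f$, say in position $i$. Apply Lemma \ref{lemma:generic} to $\psi=\phi_{\mathbf{v}'}$, where $\mathbf{v}'$ is arbitrary in position $i$ and zero elsewhere.
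\end{proof}

We use this $W$ for the rest of the section. The equation has two consequences.

\begin{lemma}\label{lemma:finite}
There is $\tau\in\C$ such that $Z=X+\tau Y$ satisfies $F_{j+1}=F_j+ZF_j$ for all $j\geq m$.
\end{lemma}
\begin{proof}
Let $f_0$ be the leading form of $f$, and let $e$ be its degree. Choose $\tau$ so that $z=x+\tau y$ does not divide $f_0$. For $w\in W$ we have $f(X,Y)Y^{m+1-e}w\in F_m$. So the form $f_0y^{m+1-e}$ kills the generators of $\gr F$. This form and $z$ generate an ideal which contains every form of degree greater than $m$. Hence $\gr F/z\gr F$ vanishes in degrees greater than $m$.
\end{proof}

\begin{lemma}\label{lemma:squarefree}
There is a nonzero squarefree $g\in S_m$ such that every lift of $g$ of degree $\leq m$ has image in $F_{2m}$.
\end{lemma}
\begin{proof}
The operator $f(X,Y)^*$ kills $D_m$, so $\bar f\cdot D_{2m}=0$. Let $h\in S_m$ be a nonzero polynomial of least degree with $h\cdot D_{2m}=0$. By Lemma \ref{lemma:reduced}, $h$ is squarefree. Put $g=\bar h$ and take adjoints.
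\end{proof}

\subsection{Approximate Eigenvectors.}

Call $u\in V$ an \textbf{approximate eigenvector} if there are scalars $\xi,\eta$ such that $(X-\xi)u$ and $(Y-\eta)u$ lie in $F_{2m}$.

\begin{thm}\label{thm:eigen}
The approximate eigenvectors, together with $F_{2m}$, span $V$.
\end{thm}
\begin{proof}
Let $F_\infty=\bigcup_jF_j$. Its orthogonal complement is invariant under $X$ and $Y$, and $C$ vanishes there. So this complement is spanned by joint eigenvectors, and it remains to span $F_\infty$. By Lemma \ref{lemma:finite}, $F_\infty=\C[Z]F_m$.

Write $g=\sum c_{ab}z^ay^b$, where $z=x+\tau y$. For $\gamma\in\C$, put $g_\gamma(y)=\sum c_{ab}\gamma^ay^b$. Let $\Gamma$ be the set of $\gamma$ outside the spectrum of $Z$ for which $g_\gamma$ is nonzero and has no repeated root. Since $g$ is squarefree, $\Gamma$ is cofinite. By partial fractions, the resolvents $(Z-\gamma)^{-1}$ with $\gamma\in\Gamma$ span $\C[Z]$. So it is enough to treat the spaces
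\[L=(Z-\gamma)^{-1}F_m,\qquad\gamma\in\Gamma.\]

For $u\in L$, we have
\[(Z-\gamma)Yu=Y(Z-\gamma)u+Cu\in F_{m+1}=F_m+(Z-\gamma)F_m.\]
Thus $YL\subset L+F_m$. Choose a linear map $B:L\to L$ with $Yu\equiv Bu$ modulo $F_m$. Since also $Zu\equiv\gamma u$ modulo $F_m$, induction gives
\[Z^aY^bu\equiv\gamma^aB^bu\pmod{F_{m+a+b}}\qquad(u\in L).\]
By Lemma \ref{lemma:squarefree}, it follows that $g_\gamma(B)L\subset F_{2m}$.

If $g_\gamma$ is constant, then $L\subset F_{2m}$. Otherwise, let $\ell_\eta$ be the Lagrange interpolation polynomials at the roots $\eta$ of $g_\gamma$. They sum to $1$, and $(y-\eta)\ell_\eta$ is a scalar multiple of $g_\gamma$. So each $u\in L$ is the sum of the vectors $u_\eta=\ell_\eta(B)u\in L$, and
\[(Y-\eta)u_\eta\in F_{2m},\qquad (Z-\gamma)u_\eta\in F_m.\]
Since $X=Z-\tau Y$, the $u_\eta$ are approximate eigenvectors.
\end{proof}

\subsection{The Commuting Pair.}

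\begin{proof}[Proof of part (1) of the Main Theorem for pairs]
The case $r=0$ is trivial. Suppose first that $X$ and $Y$ are self-adjoint, and keep the notation above. Put $k=2m$ and $\mu=\dim W\leq2r$. By Lemma \ref{lemma:filt}, $\dim F_j/F_{j-1}\leq\mu(j+1)$. We define $X'$ and $Y'$ separately on the two summands of $V=D_k\oplus F_k$.

\emph{The summand $D_k$.} By Theorem \ref{thm:eigen}, $D_k$ has a basis $(u_s)$ consisting of orthogonal projections of approximate eigenvectors. Let $(\xi_s,\eta_s)$ be the corresponding scalars, and put $X'u_s=\xi_su_s$ and $Y'u_s=\eta_su_s$. Projection changes a vector by an element of $F_k$, so $(X-X')u_s$ and $(Y-Y')u_s$ lie in $F_{k+1}$. They also lie in $D_{k-1}$, because $u_s\in D_k$. So on $D_k$, each of $X-X'$ and $Y-Y'$ has rank at most
\[\dim(F_{k+1}\cap D_{k-1})=\dim F_{k+1}/F_{k-1}\leq\mu(2k+3).\]

\emph{The summand $F_k$.} Let $w_1,\dots,w_\mu$ be a basis of $W$. Present $\gr F$ as a quotient of $S^{\oplus\mu}$, and take the standard monomials for a monomial order. This gives a basis of $F_k$ of the form
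\[X^aY^bw_i,\qquad 1\leq i\leq\mu,\quad (a,b)\in\Lambda_i,\]
where each $\Lambda_i\subset\{(a,b)\in\mathbb{N}^2:a+b\leq k\}$ is closed under decreasing either coordinate.

The monomials $x^ay^b$ with $(a,b)\in\Lambda_i$ form a basis of the functions on the finite set $\Lambda_i\subset\C^2$. Indeed, they have the same span as the polynomials $\binom{x}{a}\binom{y}{b}$, whose matrix of values is unitriangular. Identify $X^aY^bw_i$ with the function $x^ay^b$ on $\Lambda_i$, and let $X'$ and $Y'$ be multiplication by $x$ and $y$. These operators commute and are diagonalizable.

If $(a+1,b)\in\Lambda_i$, then $X-X'$ kills $X^aY^bw_i$. If $(a,b+1)\in\Lambda_i$, then
\[(Y-Y')X^aY^bw_i=[Y,X^a]Y^bw_i\in\sum_{a'<k}X^{a'}\im C,\]
and the last space has dimension at most $rk$. Each of the two conditions fails for at most $k+1$ elements of $\Lambda_i$. So on $F_k$, the two ranks add up to at most $2\mu(k+1)+rk$.

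Adding the contributions,
\[\rk(X-X')+\rk(Y-Y')\leq\mu(6k+8)+rk\leq26rm+16r\leq53\sqrt{nr}.\]
The unitary case follows from Lemma \ref{lemma:cayley}.
\end{proof}

\section{Tuples of Matrices.}

Now let $X_1,\dots,X_d$ be self-adjoint, with $r=\sum_{i<j}\rk[X_i,X_j]\geq1$. Let $W$ be the sum of the images of the commutators. Fix an integer $t\geq3$, and put
\[\delta=t^d,\qquad k=2(2\delta)^{d+1},\qquad \epsilon=r(k+2\delta+1)^d.\]
By Lemma \ref{lemma:filt}, $D_{k+2\delta}$ has codimension at most $\epsilon$ in $V$.

\subsection{Vectors Supported on a Variety.}

For a closed set $Z\subset\C^d$ with ideal $I(Z)$, define
\[V(Z)=\{v\in D_k:\ h\cdot v=0\text{ for all }h\in I(Z)\cap S_{2\delta}\}.\]
Thus $V(\C^d)=D_k$ and $V(\emptyset)=0$.

\begin{lemma}\label{lemma:null}
If $v\in D_k$ is killed by polynomials $f_i\in S_{2\delta}$ whose common zero set is $Z$, then $v\in V(Z)$.
\end{lemma}
\begin{proof}
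Let $h\in I(Z)\cap S_{2\delta}$. Koll\'ar's theorem gives $h^N=\sum g_if_i$, where $2N\deg h\leq k$ and every term has degree at most $k$. So $h^N\cdot v=0$. Repeated use of Lemma \ref{lemma:reduced} gives $h\cdot v=0$.
\end{proof}

\begin{lemma}\label{lemma:split}
Let $V^+=V(Z)\cap D_{k+2\delta}$, and let $g\in S_{2\delta}$. Then
\[\{v\in V^+:g\cdot v=0\}+g\cdot V^+\]
is a subspace of $V(Z)$ of codimension at most $\epsilon$.
\end{lemma}
\begin{proof}
For $v\in V^+$ we have $g\cdot v\in D_k$, and $h\cdot(g\cdot v)=g(X)(h\cdot v)$ for $h\in S_{2\delta}$. So both summands lie in $V(Z)$. The sum is direct by Lemma \ref{lemma:reduced}. Its dimension is therefore $\dim V^+\geq\dim V(Z)-\epsilon$.
\end{proof}

\subsection{Tiles.}

A \textbf{tile} is a subspace $S_t\cdot v$, with $v\in D_k$, such that the kernel of the map $S_t\to V$, $h\mapsto h\cdot v$, is $I(Z)\cap S_t$ for some nonempty closed set $Z$.

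\begin{lemma}\label{lemma:tile}
On a tile $T$ there are commuting diagonalizable operators $X_i'$ which agree with the $X_i$ on a subspace of codimension at most $(d/t)\dim T$.
\end{lemma}
\begin{proof}
Choose $\dim T$ points of $Z$ such that evaluation identifies $T\cong S_t/(I(Z)\cap S_t)$ with the functions on these points. Let $X_i'$ be multiplication by $x_i$. It agrees with $X_i$ on $S_{t-1}\cdot v$.

Put $H_j=\dim S_j\cdot v$ for $j\leq t$. This is the number of standard monomials of $I(Z)$ of degree at most $j$, for a monomial order refining degree. Homogenize these to monomials of degree exactly $j$ in $x_0,\dots,x_d$. Join each standard monomial $x^{a}$ of degree $t$ to each of its divisors $x^{a}/x_i$, which are standard, by $a_i$ edges. Every monomial of degree $t$ has $t$ edges, and every monomial of degree $t-1$ has at most $t+d$. So $tH_t\leq(t+d)H_{t-1}$, which gives $H_t-H_{t-1}\leq(d/t)H_t$.
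\end{proof}

Let $R$ be the sum of a maximal family of linearly independent tiles.

\begin{thm}\label{thm:pack}
The subspace $R$ has codimension at most $6\delta\epsilon$ in $V$.
\end{thm}
\begin{proof}
Let $\varphi(Z)$ be the dimension of the image of $V(Z)$ in $V/R$. We prove two estimates for closed sets $Z$ of degree at most $\delta$.

\begin{itemize}
\item \textbf{If $Z$ has irreducible components $Z_j$, then $\varphi(Z)\leq\sum_j(\varphi(Z_j)+\epsilon)$.}
Let $Z'$ be the union of the components other than $Z_1$. Choose $g_i\in S_\delta$ cutting out $Z_1$, and apply Lemma \ref{lemma:split} to $g=\sum\bar g_ig_i$. If $g\cdot v=0$, then $\sum\|g_i\cdot v\|^2=0$, so $v\in V(Z_1)$ by Lemma \ref{lemma:null}. If $h\in I(Z')\cap S_\delta$, then each $hg_i$ kills $V^+$, and so $h$ kills $g\cdot V^+$. Such $h$ cut out $Z'$, and hence $g\cdot V^+\subset V(Z')$. Therefore $\varphi(Z)\leq\varphi(Z_1)+\varphi(Z')+\epsilon$. Now induct on the number of components.

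\item \textbf{If $Z$ is irreducible, then $\varphi(Z)\leq\varphi(Z\cap\{g=0\})+2\epsilon$ for some $g\in S_t\setminus I(Z)$.}
Each $v\in V(Z)$ gives a linear map
\[S_t/(I(Z)\cap S_t)\to V/R,\qquad h\mapsto h\cdot v.\]
None of these maps is injective, by the maximality of the family. Take one of maximal rank, and let $g$ represent a nonzero element of its kernel. By Lemma \ref{lemma:generic}, the image of $g\cdot V(Z)$ in $V/R$ has dimension at most $\dim S_t\leq\epsilon$. By Lemma \ref{lemma:null}, the vectors of $V(Z)$ killed by $g$ lie in $V(Z\cap\{g=0\})$. The estimate follows from Lemma \ref{lemma:split}.
\end{itemize}

In the second estimate, the components of $Z\cap\{g=0\}$ have dimension $\dim Z-1$ and total degree at most $t\deg Z$. If $Z$ is a point, there are no such components. Induction on $j$ now shows that
\[\varphi(Z)+\epsilon\leq3\epsilon\,(1+t+\dots+t^j)\deg Z\]
for every irreducible $Z$ of dimension $j$ with $t^j\deg Z\leq\delta$. Taking $Z=\C^d$, we get $\dim V/R\leq\varphi(\C^d)+\epsilon\leq6\delta\epsilon$.
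\end{proof}

\begin{proof}[Proof of the Main Theorem for tuples]
By Lemma \ref{lemma:cayley}, we may assume that the $X_i$ are self-adjoint, and we may assume that $r\geq1$. Put $t=\lfloor(n/r)^\theta\rfloor$. If $t<3$, take $X_i'=0$.

Otherwise, define the $X_i'$ on the tiles of $R$ by Lemma \ref{lemma:tile}, and let them vanish on a complement of $R$. By Theorem \ref{thm:pack},
\[\rk(X_i-X_i')\leq\frac{dn}{t}+6\delta\epsilon\leq\frac{dn}{t}+c\,r\,t^{d^3+d^2+d},\]
where $c$ depends only on $d$. Both terms are at most $n^{1-\theta}r^\theta$ times a constant depending only on $d$.
\end{proof}

\section{Examples and Applications.}

\subsection{Example: A Commutator of Rank One.}

The commutator of two self-adjoint matrices is normal and has trace zero, so it cannot have rank one. For general matrices, a commutator of rank one can already force a distance of order $\sqrt n$.

Over any field, let $X_0$ and $Y_0$ be multiplication by $x$ and $y$ on the algebra $N=\mathbf{k}[x,y]/(x^{m+1},y^{m+1})$. Let $J:N^*\to N$ be the map $\phi\mapsto\phi(1)\cdot 1$. The operators $X_0$ and $X_0^t+1$ have disjoint spectra, so there is a map $B$ with $X_0B-B(X_0^t+1)=J$. On $N\oplus N^*$, put
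\[X=\begin{pmatrix}X_0&0\\0&X_0^t+1\end{pmatrix},\qquad Y=\begin{pmatrix}Y_0&B\\0&Y_0^t\end{pmatrix},\qquad\text{so that}\qquad [X,Y]=\begin{pmatrix}0&J\\0&0\end{pmatrix}.\]
For this pair and for its transpose, the image of the commutator is spanned by $1$ in an invariant copy of $N$, and $G_m$ is that copy. So the pair is $m$-free. It has $n=2(m+1)^2$ and $\Delta(X,Y)\geq(m-1)/4$.

\subsection{Application: Extra Dimensions Do Not Help.}

In the flexible version of a stability problem, the space may be enlarged before the matrices are corrected. Adding a commuting direct summand of any size preserves both $m$-freeness and the rank of the commutator. So the lower bound $\sqrt{nr}/200$ persists, where $n$ is the original size.

The rank of the difference of two permutation matrices is at most the Hamming distance between the permutations. Hence the same lower bound holds for correcting almost commuting permutations, even if arbitrarily many fixed points may be added first.

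\subsection{The Scope of the Theorems.}\label{sub:scope}

The upper bound for pairs used self-adjointness to make the curve reduced (Lemma \ref{lemma:squarefree}) and to take orthogonal complements. We do not know whether $\Delta(X,Y)=O(\sqrt{nr})$ holds for arbitrary pairs. Section 3 shows that no better bound is possible over any field.

For $d\geq3$ self-adjoint or unitary matrices, we have not determined the optimal exponent. It is at least $1/(d^3+d^2+d+1)$. Appending identity matrices to the pairs of Section 3 shows that it is at most $1/2$.

\end{document}
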